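\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}


\begin{document}
\title{On the Floer algebra of the immersed sphere in the pair of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sheridan proved that the Floer $A_\infty$ algebra of an immersed Lagrangian sphere in the $n$-dimensional pair of pants is quasi-isomorphic to the endomorphism algebra of the origin in the category of matrix factorizations of $z_1\cdots z_{n+2}$. We give a short proof. Filling in all but one of the missing hyperplanes turns the pair of pants into $\C^n$, where the Floer cohomology of the sphere vanishes. The Leibniz rule then forces the undeformed cohomology to be an exterior algebra, and the $A_\infty$ relations for the sphere together with $\R^n$ force the one relevant higher product to be non-zero. For $n\ge2$, the argument neither exhibits a holomorphic curve nor evaluates an orientation sign.
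\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Homological Mirror Symmetry context}

Pairs of pants are the pieces from which hypersurfaces in toric varieties are assembled, so their mirror symmetry underlies many other cases. In dimension one, Seidel \cite{Se11} found an immersed circle whose Floer algebra matches a point of the mirror. Sheridan \cite{Sh11} constructed an immersed sphere with the same property in every dimension, and this led to proofs of mirror symmetry for Calabi--Yau hypersurfaces \cite{Sh15,NU}. His argument builds a Morse--Bott model out of flipping pearly trees and compares it with the Floer algebra. It then identifies the contributing lines and rational normal curves, determines signs using complex conjugation, and concludes by deformation theory.

The wrapped Fukaya category of the pair of pants has since been computed by Lekili and Polishchuk \cite{LP}, after a sketch by Auroux \cite{Au}. Its sheaf-theoretic counterpart was computed by Nadler \cite{Na}; see also \cite{GS}. These results rest on generation theorems or on microlocal sheaf theory, and to recover Sheridan's theorem from them one must still identify the object defined by the sphere. We give a direct proof, using only the formal properties of ordinary exact Floer theory.

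\subsection{The $A$-model on the pair of pants}

Let $n\ge1$ and $N:=n+2$. We regard $\CP^n$ as the projectivization of $\{w\in\C^N:\sum w_j=0\}$, with the Fubini--Study form. Put $D_j:=\{w_j=0\}$. The {\bf pair of pants} is
\[\cP:=\CP^n\setminus(D_1\cup\dots\cup D_N).\]
Sheridan's Lagrangian $L:S^n\to\cP$ is a small perturbation of the double cover of $\RP^n$; we recall it in Section \ref{sec:L}. It carries a spin structure, which is the non-trivial one if $n=1$. We write $\cA:=CF^*(L,L)$ for its Floer $A_\infty$ algebra over $\C$.

\begin{thm}[Sheridan]\label{thm:ext}
The $\Z_2$-graded algebra $HF^*(L,L)$ is isomorphic to $\Lambda^*\C^N$.
\end{thm}

\subsection{The $B$-model on the mirror}

Let $S:=\C[z_1,\dots,z_N]$ and $W:=z_1\cdots z_N$. A matrix factorization of $W$ is a $\Z_2$-graded free $S$-module of finite rank, with an odd endomorphism $d$ such that $d^2=W$. These form a differential $\Z_2$-graded category $MF(S,W)$, in which the differential on morphisms is the graded commutator with $d$. The origin corresponds to the object
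\begin{equation}\label{eq:O}
\cO_0:=\Big(S\otimes\Lambda^*\langle\tau_1,\dots,\tau_N\rangle,\ \sum_j z_j\frac{\partial}{\partial\tau_j}+\frac1N\sum_j\frac{W}{z_j}\tau_j\Big).
\end{equation}
The main theorem of \cite{Sh11} is the following.

\begin{thm}[Sheridan]\label{thm:main}
For every $n\ge1$, the $\Z_2$-graded $A_\infty$ algebras $CF^*(L,L)$ and $\Hom^*_{MF(S,W)}(\cO_0,\cO_0)$ are quasi-isomorphic over $\C$.
\end{thm}

\subsection{Motivation: filling in the divisors}

Restoring $D_j$ should add a multiple of $z_j$ to $W$. The origin then ceases to be a critical point, so $L$ should become a zero object. In the chart $\CP^n\setminus D_N\cong\C^n$ this vanishing is easy to prove directly, and we deduce both theorems from it.

Strips that meet $D_j$ once define an odd derivation $\partial_j$ of $HF^*(L,L)$. The vanishing, together with symmetry, says that $\partial_j$ takes the $j$th generator to a non-zero scalar. This forces the algebra to be exterior, signs included.

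The $A_\infty$ structure then depends on one number $c$, the coefficient of $W$ in the disk potential, and we must show that $c\ne0$. Each chamber of $\RP^n\cap\cP$ gives a factorization of $cW$ into two monomials. Two sign patterns that differ in the $j$th place give complexes with isomorphic cohomology wherever $z_j\neq0$. One sign pattern has an empty chamber, because positive numbers cannot sum to zero. Starting from that pattern, we find that both monomials have non-zero coefficients.

Several of the ideas are borrowed. Weighting curves by their intersections with a divisor is the idea of the relative Fukaya category \cite{Se02}. Sheridan \cite{Sh15} computed the resulting first-order deformation of $\cA$ with pearly trees, after $\cA$ was known; we argue in the opposite direction. The vanishing argument comes from \cite{Se00}, and playing vanishing against the Leibniz rule is familiar from Buhovsky's work on tori \cite{Bu}. The mirrors of the real chambers were described by Auroux \cite{Au}. The last, algebraic step uses the functor of Cho, Hong and Lau \cite{CHL}, and is a special case of J.~Smith's classification of deformations of exterior algebras \cite{Sm}; we include a proof. What we believe to be new is the deduction of the product and of $c\ne0$ in Section \ref{sec:comp}.

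\subsection{Outline of the paper}

In Section \ref{sec:L} we recall $L$ and move it to a convenient position. In Section \ref{sec:A} we deform $\cA$ by counting curves in $\C^n$, and record the constraints imposed by degrees and winding numbers. In Section \ref{sec:comp} we prove Theorem \ref{thm:ext} and show that $c\ne0$. In Section \ref{sec:mf} we prove Theorem \ref{thm:main}.

From \cite{Sh11} we take only definitions. We use the foundations of exact Floer theory from \cite{Se08}, their extension to immersions from \cite{AB}, and, for $n=1$, their combinatorial form on surfaces from \cite{Se11}. Sign conventions are those of \cite{Se08}. In particular the product is $a_2a_1=(-1)^{\deg a_1}\mu^2(a_2,a_1)$, and $a\mapsto(-1)^{\deg a}\mu^1(a)$ obeys the usual Leibniz rule.

\section{The Lagrangian immersion $L:S^n\to\cP$}\label{sec:L}

In this section we define $L$, and show that the function used to perturb $\RP^n$ may be taken to be a cubic. For $K\subset[N]:=\{1,\dots,N\}$, let $\bar K$ be its complement and $e_K\in\Z^N$ its indicator vector. We put $\one:=e_{[N]}$, and write $\equiv$ for congruence modulo multiples of $\one$.

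\subsection{Construction}

Let $S^n:=\{x\in\R^N:\sum x_j=0,\ \sum x_j^2=1\}$. As in \cite{Sh11}, fix a Weinstein neighbourhood of $\RP^n$ that is equivariant under permutations and complex conjugation, and which to first order takes the covector dual to $v$ to the normal vector $iv$.

\begin{defn}
A smooth function $f:S^n\to\R$ is {\bf admissible} if it is odd and, for every $j$, the $j$th component of $\nabla f$ is positive along $\{x_j=0\}$. For small $\epsilon>0$, we let $L:S^n\to\CP^n$ be the image of the graph of $\epsilon\,df$ under the double cover $T^*S^n\to T^*\RP^n$.
\end{defn}

Suppose that $f=\sum g(x_j)$, with $g$ odd. Along $\{x_j=0\}$ we have
\[(\nabla f)_j=g'(0)-\frac1N\sum_kg'(x_k).\]
So $f$ is admissible if $g'$ is maximal at $0$ and strictly smaller on $|t|\ge N^{-1/2}$. The function used in \cite{Sh11} is of this kind, and so is $-\sum x_j^3$.

We can write $L(x)=[\ell(x)]$, where
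\begin{equation}\label{eq:ell}
\ell(x)=x+i\epsilon\nabla f(x)+O(\epsilon^2)
\end{equation}
in the $C^1$ sense, and $\ell(x)=x$ at critical points of $f$. By admissibility, the coordinates $\ell_j$ avoid the ray $-i\R_{\ge0}$. Hence $L$ lies in $\cP$, and there are smooth functions
\[\theta_j:=\arg\ell_j:S^n\to(-\pi/2,3\pi/2).\]
The immersion is exact. This is automatic for $n\ge2$. For $n=1$ it holds because conjugation preserves the oriented curve $L$ and reverses the Liouville form.

Since $f$ is odd, the two sheets of $L$ over a point of $\RP^n$ are the graphs of $\pm\epsilon\,df$. So the double points are $L(x)=L(-x)$, with $x$ a critical point. Such an $x$ has no zero coordinate, and if $K=\{j:x_j<0\}$ then
\begin{equation}\label{eq:theta}
\theta(x)=\pi e_K,\qquad \theta(-x)=\pi e_{\bar K}.
\end{equation}
Let $\hat\cP\to\cP$ be the finite cover obtained by adjoining square roots of all the functions $w_j/w_N$. As $K$ is proper and non-empty, some $\theta_j-\theta_N$ differs by $\pm2\pi$ between $x$ and $-x$. Therefore $L$ lifts to an embedding in $\hat\cP$.

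The algebra $\cA$ is defined by the construction of \cite{Se08}, counting perturbed holomorphic polygons in $\cP$ whose boundary arcs are lifted to $S^n$. Compactness follows by lifting to $\hat\cP$. The $\Z_2$-graded structure depends on the orientation and spin structure, and a complex volume form serves only to refine it to a $\Z$-graded one.

\begin{lem}\label{lem:indep}
Up to quasi-isomorphism, $\cA$ is independent of the admissible function $f$ and of the small number $\epsilon$.
\end{lem}
\begin{proof}
Admissible functions form a convex set, so any two choices are joined by a family $L_t$, $t\in[0,1]$. Its lift to $\hat\cP$ is an isotopy of embedded exact Lagrangians, hence is Hamiltonian. So the lifts of $L_0$ and $L_1$ are isomorphic in the Fukaya category of $\hat\cP$. If we use perturbation data pulled back from $\cP$, then projection of chords and polygons is a cohomologically unital $A_\infty$ functor. Thus $L_0$ and $L_1$ are isomorphic objects.
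\end{proof}

\subsection{The cubic model}

From now on $f:=-\sum x_j^3$.

\begin{lem}\label{lem:crit}
For each proper non-empty $K\subset[N]$, there is exactly one critical point $x_K$ of $f$ whose negative coordinates are indexed by $K$. It is non-degenerate, its Hessian has $n+1-|K|$ negative eigenvalues, and $-x_K=x_{\bar K}$.
\end{lem}
\begin{proof}
By Lagrange multipliers, $x$ is critical if and only if all the $x_j$ are roots of one polynomial $3t^2+\beta t+\gamma$. Equivalently, the coordinates take just two values $-u<0<v$, and these are determined by $K$. Then $\beta=3(u-v)$. The Hessian is the restriction of the diagonal form with entries $-6x_j-\beta$, which equal $3(u+v)$ on $K$ and $-3(u+v)$ on $\bar K$. The tangent space consists of the vectors whose coordinates sum to zero on each of $K$ and $\bar K$. So the negative eigenspace has dimension $|\bar K|-1$.
\end{proof}

\section{The $A_\infty$ algebra $\cA$ and its deformation}\label{sec:A}

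In this section we set up Floer theory for $L$ and the real locus in an affine chart. We assume that $n\ge2$ until Section \ref{sec:one}.

\subsection{Generators and gradings}

Let $X:=\CP^n\setminus D_N$ and $R:=\RP^n\cap X$. Choose real orthonormal coordinates on $\{\sum w_j=0\}$, the first of them a positive multiple of $w_N$. The resulting affine coordinates $\xi$ identify $(X,R)$ with $(\C^n,\R^n)$, and the K\"ahler potential is $\log(1+|\xi|^2)$. We use the volume form $\eta:=d\xi_1\wedge\dots\wedge d\xi_n$, and give $R$ phase $0$.

Since $n\ge2$, there is a Morse function on $S^n$ with two critical points whose zero level contains every $x_K$. The double points of $L$ are transverse, so this function extends to $\cP$. We use a small multiple of the extension as the Hamiltonian for the pair $(L,L)$, and a small generic Hamiltonian for $(L,R)$. Then no chord begins or ends at a double point, and the generators are as follows:
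\begin{itemize}
\item $p_\emptyset,p_{[N]}\in CF^*(L,L)$, the two Morse generators, of degrees $0$ and $n$;
\item $p_K\in CF^*(L,L)$, a short chord from the sheet through $x_K$ to the sheet through $x_{\bar K}$;
\item $y_K\in CF^*(L,R)$, a short chord from the sheet through $x_K$ to $R$.
\end{itemize}
In the last two cases $K$ is proper and non-empty. We abbreviate $p_{\{j\}}$ to $p_j$. Let $\chi_K$ be $1$ if $N\in K$, and $0$ otherwise.

\begin{lem}\label{lem:deg}
We have $\deg p_K=2(n+1)\chi_K-|K|$ and $\deg y_K=(n+1)(1+\chi_K)-|K|$.
\end{lem}
\begin{proof}
In homogeneous coordinates, $\eta$ is $w_N^{-(n+1)}$ times a real form that restricts to a volume form on $S^n$. By \eqref{eq:ell}, the phase of $L$, in units of $\pi$, is $-(n+1)\theta_N/\pi+O(\epsilon)$. At $x_K$ this is close to $-(n+1)\chi_K$.

Suppose that two transverse graded planes are the graphs over $\R^n$ of small symmetric matrices $B_0,B_1$, and that their phases are close to integers $a_0,a_1$. The index of the pair is $a_1-a_0$ plus the number of positive eigenvalues of $B_1-B_0$. For both $p_K$ and $y_K$, the matrix $B_1-B_0$ is a negative multiple of the Hessian of $f$ at $x_K$, so this number is $n+1-|K|$. The term $a_1-a_0$ is $(n+1)(2\chi_K-1)$ for $p_K$, and $(n+1)\chi_K$ for $y_K$. The formula for $p_K$ is also correct when $K=\emptyset$ or $[N]$.
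\end{proof}

\subsection{Floer theory in the affine chart}

In $X$, unlike in $\cP$, the immersion can bound disks with one corner. The following result deals with them.

\begin{thm}[Alston--Bao {\cite[Section 1.1]{AB}}]\label{thm:AB}
Let $L$ be a closed, exact, graded Lagrangian immersion with transverse double points, in an exact symplectic manifold with convex boundary. Let $h$ be a primitive of the Liouville form on its domain. Suppose that every pair $(x,x')$ with $L(x)=L(x')$ and $h(x')>h(x)$ has index at least $3$. Then the construction of \cite{Se08}, with generic data whose chords do not begin or end at double points, makes $L$ an object of the Fukaya category. Its Floer cohomology is independent of the Floer data.
\end{thm}

The reason is a dimension count. A tree of disk bubbles has positive area, so it is attached at a corner $(x,x')$ with $h(x')>h(x)$. Each such corner lowers the dimension of the remaining configuration by its index minus $1$, which is at least $2$. So no bubbles occur in moduli spaces of dimension at most $1$. The same count applies to continuation maps, their homotopies and units.

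Two comments are needed. First, \cite{AB} works modulo $2$, but the curves being counted have no such corners, so they are oriented as in \cite[Sections 11--12]{Se08}. Second, we may allow a boundary arc on $R$. Outside a compact set $|\xi|^2$ is subharmonic along our curves, and Schwarz reflection in $\R^n$ gives the maximum principle.

\begin{lem}
The immersion $L:S^n\to X$ satisfies the hypothesis of Theorem \ref{thm:AB}.
\end{lem}
\begin{proof}
Up to a positive constant, the Liouville form on $X$ is
\[\frac{\mathrm{Im}\sum\bar w_j\,dw_j}{\sum|w_j|^2}-d\arg w_N.\]
By \eqref{eq:ell} we may take $h=-\theta_N+O(\epsilon)$. By \eqref{eq:theta}, $h(x_{\bar K})>h(x_K)$ exactly when $N\in K$. In that case the index is $\deg p_K=2(n+1)-|K|\ge n+1\ge3$.
\end{proof}

We choose all perturbation data to be supported in a compact neighbourhood of $L$ in $\cP$. This does not obstruct transversality, since every curve has part of its boundary on $L$. We take the data to be generic both for $X$ and for the analogous chart $\CP^n\setminus D_1$.

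\subsection{Weights}

Let $u$ be a polygon in $X$. The function $(w_j/w_N)\circ u$ is holomorphic near its zeros, and is real along a boundary arc on $R$. Let $\nu_j\ge0$ be twice its number of interior zeros plus its number of boundary zeros, counted with multiplicity. This defines $\nu\in\Z_{\ge0}^N$, with $\nu_N=0$.

\begin{lem}\label{lem:wind}
If $u$ has inputs $p_{K_1},\dots,p_{K_k}$ and output $p_{K_0}$, then
\begin{equation}\label{eq:windL}
\nu\equiv2\sum_{i=1}^ke_{K_i}-2e_{K_0}.
\end{equation}
If $u$ has inputs $p_{K_1},\dots,p_{K_k},y_J$ and output $y_{J'}$, then
\begin{equation}\label{eq:windR}
\nu\equiv2\sum_{i=1}^ke_{K_i}+e_J-e_{J'}.
\end{equation}
\end{lem}
\begin{proof}
By the argument principle, $\pi\nu_j$ is the change in $\arg(w_j/w_N)$ along the part of the boundary not on $R$. As $\nu$ is integral and the chords are short, we may treat the chords as constant. On $L$, the function $\theta_j-\theta_N$ is a branch of this argument. So $\pi\nu$ is congruent to the sum of $\theta(\text{end})-\theta(\text{start})$ over the boundary arcs on $L$.

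At a non-Morse input $p_K$, one arc ends at $x_K$ and the next starts at $x_{\bar K}$. By \eqref{eq:theta} this contributes $\pi(e_K-e_{\bar K})\equiv2\pi e_K$. A Morse input contributes $0\equiv2\pi e_K$. At the input $y_J$ an arc ends at $x_J$, which contributes $\pi e_J$. Outputs contribute with the opposite sign.
\end{proof}

Thus $\nu$ is determined by the inputs and output, and is additive under breaking.

\begin{defn}
Let $\mu_s^k$ be the operations obtained by counting each rigid polygon in $X$ with weight $s^\nu=s_1^{\nu_1}\cdots s_{n+1}^{\nu_{n+1}}$. They satisfy the $A_\infty$ relations over $\C[s_1,\dots,s_{n+1}]$.
\end{defn}

Setting every $s_j=1$ gives Floer theory in $X$. Setting $s=0$ retains just the polygons in $\cP$, and so gives the operations $\mu^k$ of $\cA$, and those of the module $CF^*(L,R\cap\cP)$.

\begin{cor}\label{cor:rule}
If $s^\nu p_{K_0}$ occurs in $\mu_s^k(p_{K_k},\dots,p_{K_1})$, then $\nu=2m$ for some $m\in\Z_{\ge0}^N$, and there is an integer $q$ such that
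\begin{equation}\label{eq:rule}
\sum_{i=1}^ke_{K_i}=e_{K_0}+m+q\one,\qquad k+|m|=2+nq.
\end{equation}
Here $|m|=\sum m_j$.
\end{cor}
\begin{proof}
The first equation is \eqref{eq:windL}. Its last coordinate gives $q=\sum\chi_{K_i}-\chi_{K_0}$. By Lemma \ref{lem:deg},
\[k-2=\sum\deg p_{K_i}-\deg p_{K_0}=2(n+1)q-|m|-Nq=nq-|m|.\qedhere\]
\end{proof}

\section{Computation of $\cA$}\label{sec:comp}

In this section we prove Theorem \ref{thm:ext} and show that the disk potential is a non-zero multiple of $W$.

\subsection{The deformed differential}

Take $k=1$ in \eqref{eq:rule}. Then $|m|=1+nq$, so $q\ge0$ and $m\ne0$. The first equation now excludes $q>0$. Hence $|m|=1$, and
\[(-1)^{\deg a}\mu_s^1(a)=\sum_{j=1}^{n+1}s_j^2\,\partial_ja,\]
where $\partial_jp_K$ is a multiple of $p_{K\setminus\{j\}}$ if $j\in K$, and is zero otherwise.

In particular $\mu^1=0$, so $\cA$ is its own cohomology. Its degree $0$ part is spanned by $p_\emptyset$, which we rescale to be the unit $1$. Define $c_j\in\C$ by $\partial_jp_j=c_j\cdot1$.

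\begin{prop}\label{prop:cj}
We have $c_j\ne0$ for $j=1,\dots,n+1$.
\end{prop}
\begin{proof}
We first show that the Floer cohomology of $L$ in $X$ vanishes. The rotations $\xi\mapsto e^{2\pi it}\xi$ form a Hamiltonian loop, which we may cut off outside a large ball. Composing the flow of our Hamiltonian with this loop gives a new Floer datum. Its chords correspond to the old ones, but all degrees are shifted by the same amount $\pm2n$, because $\eta$ is multiplied by $e^{2\pi int}$ along the loop. By Theorem \ref{thm:AB}, the Floer cohomology is isomorphic to a non-trivial shift of itself. Being finite-dimensional, it is zero.

By Lemma \ref{lem:deg}, there are no generators of degree $1$, and those of degree $-1$ are $p_1,\dots,p_{n+1}$. So for any numerical value of $s$, the degree $0$ cohomology of $\mu_s^1$ is the quotient of $\C$ by the span of the numbers $c_js_j^2$. Taking every $s_j=1$ shows that some $c_j$ is non-zero.

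Permutations of $1,\dots,n+1$ preserve $X$ and the brane $L$, and permute the divisors. They change the Floer datum. However, continuation maps and homotopies between data supported in $\cP$ can also be weighted by $s^\nu$, so the complex is independent of the datum up to homotopy equivalence over $\C[s]$. Hence the degree $0$ cohomology at $s=e_{\{j\}}$, which is $\C/c_j\C$, does not depend on $j$.
\end{proof}

\subsection{The cohomology algebra}

\begin{proof}[Proof of Theorem \ref{thm:ext} for $n\ge2$]
Take $k=2$ and $m=0$ in \eqref{eq:rule}. We find that $p_Jp_K$ is a multiple of $p_{J\sqcup K}$ if $J$ and $K$ are disjoint, and is zero otherwise. In particular $p_j^2=0$. Since $\mu^1_s$ has no constant term, the coefficient of $s_j^2$ in the Leibniz rule for $\mu^1_s$ and $\mu^2_s$ says that $\partial_j$ is an odd derivation of this product.

Let $K=\{j_1<\dots<j_k\}$. Then $j_1,\dots,j_{k-1}\le n+1$, and
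\[\partial_{j_{k-1}}\cdots\partial_{j_1}(p_{j_1}\cdots p_{j_k})=c_{j_1}\cdots c_{j_{k-1}}\,p_{j_k}\ne0.\]
So $p_{j_1}\cdots p_{j_k}$ is a non-zero multiple of $p_K$, and these products form a basis.

Finally, for $i<j$ we can write $p_ip_j+p_jp_i=\lambda\,p_ip_j$. Applying $\partial_i$ gives $c_ip_j-c_ip_j=\lambda c_ip_j$. Hence $\lambda=0$.
\end{proof}

We now set
\[b:=z_1p_1+\dots+z_Np_N,\qquad\deg z_j:=1-\deg p_j.\]
Thus $z_1,\dots,z_{n+1}$ have degree $2$, $z_N$ has degree $-2n$, and $W$ has degree $2$.

\begin{lem}\label{lem:pot}
There is a constant $c\in\C$ such that
\[\sum_{k\ge1}\mu_s^k(b,\dots,b)=\Big(cW-\sum_{j=1}^{n+1}c_js_j^2z_j\Big)\cdot1.\]
\end{lem}
\begin{proof}
By \eqref{eq:rule}, a term $z^as^{2m}p_K$ has $a=e_K+m+q\one$ and $|a|+|m|=2+nq$. So $q\ge0$ and $|K|+2|m|+2q=2$. If $|K|=2$, the term belongs to $\mu^2(b,b)$, which vanishes by Theorem \ref{thm:ext}. If $|m|=1$, it belongs to $\mu_s^1(b)$. If $q=1$, it is a multiple of $W\cdot1$.
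\end{proof}

\subsection{The real locus}

On $E:=CF^*(L,R)\otimes S$, consider the degree $1$ operator
\[d_s(y):=(-1)^{\deg y}\sum_{k\ge0}\mu_s^{k+1}(y,b,\dots,b).\]
If $z^as^\nu y_{J'}$ occurs in $d_s(y_J)$, then by \eqref{eq:windR}
\begin{equation}\label{eq:mod}
\nu\equiv2a+e_J-e_{J'}.
\end{equation}
Given $\nu,J,J'$, this determines $a$ up to multiples of $\one$. Since $\deg W\ne0$, the degree then determines $a$. So $d_s$ is a power series in $s$ whose coefficients are $S$-linear operators.

Write $z^K:=\prod_{j\in K}z_j$. For non-empty $I\subset[n+1]$, let $E_I\subset E$ be spanned by $y_I$ and $y_{\bar I}$; these are the two generators on one chamber of $R\cap\cP$. Put $E_\emptyset:=0$, so that $E=\bigoplus_{I\subset[n+1]}E_I$.

\begin{lem}\label{lem:square}
There are constants $\alpha_J\in\C$ such that $d_0(y_J)=\alpha_Jz^{\bar J}y_{\bar J}$. Moreover
\begin{equation}\label{eq:square}
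d_s^2=\Big(cW-\sum_{j=1}^{n+1}c_js_j^2z_j\Big)U_s,
\end{equation}
where $U_s$ is a power series in $s$ with $U_0=\mathrm{id}$. In particular, $c=\alpha_J\alpha_{\bar J}$.
\end{lem}
\begin{proof}
When $\nu=0$, the congruence \eqref{eq:mod} allows only the terms $W^qy_J$ and $W^qz^{\bar J}y_{\bar J}$, with $q\ge0$. By Lemma \ref{lem:deg}, their degrees exceed that of $y_J$ by $2q$ and $2q+1$ respectively. This gives the formula for $d_0$, and shows that $\mu^1$ vanishes on $CF^*(L,R)$.

Sum the $A_\infty$ relations for the inputs $(y,b,\dots,b)$ over the number of copies of $b$. By Lemma \ref{lem:pot} we obtain \eqref{eq:square}, with
\[U_s(y)=\sum\mu_s(y,b,\dots,b,1,b,\dots,b).\]
This operator has degree $0$ and also satisfies \eqref{eq:mod}. By the same list of allowed terms, $U_0$ does not involve $z$. So $U_0(y)=\mu^2(y,1)$, which equals $y$ because $1$ is a cohomological unit and $\mu^1=0$.
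\end{proof}

\begin{prop}\label{prop:c}
We have $c\ne0$.
\end{prop}
\begin{proof}
Fix a non-empty $K\subset[n+1]$, and specialize $z$ to the point $e_K$. Then $W=0$. For $j\in K$, set $s_i=0$ for all $i\ne j$, and expand
\[d_s=d_0+s_jd'+s_j^2d''+\cdots.\]
The first three orders of \eqref{eq:square} read
\[d_0^2=0,\qquad d_0d'+d'd_0=0,\qquad (d')^2+d_0d''+d''d_0=-c_j\cdot\mathrm{id}.\]
By Proposition \ref{prop:cj}, $d'$ induces an automorphism of $H(E,d_0)$. Reducing \eqref{eq:mod} modulo $2$ shows that $d'$ maps $E_I$ into $E_{I\triangle\{j\}}$, where $\triangle$ denotes symmetric difference. Hence
\[H(E_I,d_0)\cong H(E_{I\triangle\{j\}},d_0)\qquad\text{for all }I\subset[n+1]\text{ and }j\in K.\]
Removing the elements of $K$ one at a time gives $H(E_K,d_0)\cong H(E_\emptyset,d_0)=0$. But at $z=e_K$ we have $d_0y_K=0$ and $d_0y_{\bar K}=\alpha_{\bar K}y_K$. Therefore $\alpha_{\bar K}\ne0$.

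We have shown that $\alpha_J\ne0$ whenever $J$ contains the index $N$ of the hyperplane at infinity. In particular $\alpha_{\{N\}}\ne0$. Now repeat the argument in the chart $\CP^n\setminus D_1$. The number $\alpha_{[n+1]}$ counts triangles in $\cP$ with inputs $p_N,y_{[n+1]}$ and output $y_{\{N\}}$, so up to sign it is the same in both charts. Since $1\in[n+1]$, it is non-zero. Thus $c=\alpha_{\{N\}}\alpha_{[n+1]}\ne0$.
\end{proof}

\subsection{The one-dimensional case}\label{sec:one}

For $n=1$ we recall Seidel's calculation \cite[Section 10]{Se11}. It uses the combinatorial model of $\cA$ from \cite[Section 7]{Se11}, in which the operations count immersed polygons, and $p_\emptyset,p_{[3]}$ are represented by marked points of $L$. The proofs of Lemma \ref{lem:deg} and of \eqref{eq:rule}, with $m=0$, still apply. We have $\mu^1=0$, because the Morse differential of the circle vanishes.

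The complement of $L$ consists of three punctured bigons and two triangles. Each edge separates a bigon from a triangle, so the triangles are the only non-constant immersed polygons. By \eqref{eq:rule} their corners are $p_1,p_2,p_3$, and they have opposite cyclic orders. So for $i\ne j$, one triangle gives $p_ip_j$ and the other gives $p_jp_i$.

The curve $L$ is oriented as the boundary of one triangle, and oppositely to the boundary of the other. In the sign rule of \cite[Section 7]{Se11}, this reversal contributes $-1$ for each odd generator among the inputs and output, so $+1$ in total. The non-trivial spin structure contributes $-1$ to exactly one triangle. Hence $p_ip_j=-p_jp_i=\pm p_{\{i,j\}}$. Constant triangles give $p_Kp_{\bar K}=\pm p_{[3]}$, and \eqref{eq:rule} gives $p_j^2=0$. This proves Theorem \ref{thm:ext} for $n=1$.

The point representing $p_\emptyset$ lies on exactly one triangle. So $\mu^3$ equals $\pm1$ on one ordering of $p_1,p_2,p_3$, and vanishes on the others. As in Lemma \ref{lem:pot}, it follows that $\sum\mu^k(b,\dots,b)=cW\cdot1$, with $c=\pm1$.

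\section{Matrix factorizations}\label{sec:mf}

For every $n\ge1$, we now know that $\cA$ is a minimal $A_\infty$ structure on $\Lambda^*\C^N$ which satisfies \eqref{eq:rule} with $m=0$, and that
\begin{equation}\label{eq:W}
\sum_k\mu^k(b,\dots,b)=cW\cdot1,\qquad c\ne0.
\end{equation}
In this section we deduce Theorem \ref{thm:main} from these facts.

\subsection{Recognizing $\cO_0$}

\begin{defn}
A matrix factorization $Q=Q_0\oplus\dots\oplus Q_N$, with summands of alternating parity, is of {\bf Koszul type} if $d=d^-+d^+$, where $d^+$ strictly increases the index, and the maps $d^-:Q_i\to Q_{i-1}$ form a free resolution of $\C=S/(z_1,\dots,z_N)$. We write $\pi_Q:Q\to Q_0\to\C$ for the augmentation, so that $\pi_Qd=0$.
\end{defn}

The object \eqref{eq:O} is of Koszul type, as is its variant with any weights summing to $1$ in place of $1/N$. The next lemma is a version of \cite[Section 4]{Dy}.

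\begin{lem}\label{lem:koszul}
Let $Q$ be of Koszul type. For every matrix factorization $Q'$ of $W$, composition with $\pi_Q$ is a surjective quasi-isomorphism
\[\Hom^*(Q',Q)\to\Hom_S(Q',\C).\]
Consequently $Q$ is homotopy equivalent to $\cO_0$, up to a parity shift.
\end{lem}
\begin{proof}
The map is surjective because $Q'$ is free. Let $\phi$ be a closed element of the kernel, with lowest non-zero component $\phi_i:Q'\to Q_i$. If $i>0$ then $d^-\phi_i=0$, and if $i=0$ then $\pi_Q\phi_0=0$. In either case $\phi_i=d^-\psi$ for some $\psi:Q'\to Q_{i+1}$. This $\psi$ lies in the kernel, and subtracting its differential from $\phi$ increases $i$. After finitely many steps nothing remains. So the kernel is acyclic.

Taking $Q'=\cO_0$, we can lift $\pi_{\cO_0}$ to a closed morphism $\phi:\cO_0\to Q$. By the first part, applied to both $\cO_0$ and $Q$, it induces a quasi-isomorphism $\Hom^*(Q',\cO_0)\to\Hom^*(Q',Q)$ for every $Q'$. By Yoneda's lemma it is a homotopy equivalence.
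\end{proof}

\subsection{The quasi-isomorphism}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite[Lemma 2.1]{Se08}, there is a formal diffeomorphism $\Phi$, with $\Phi^1=\mathrm{id}$, that makes $\cA$ strictly unital. It is given by explicit inductive formulae, which preserve the degree and the class of $e_K$ in $\Z^N/\Z\one$. So the new operations still satisfy \eqref{eq:rule}, and $\Phi^k$ satisfies the same rule with $k=1+nq$.

This does not change \eqref{eq:W}. Indeed, an output $p_K$ of $\Phi^k(b,\dots,b)$ has $|K|+2q=1$, and an output of $\Phi^k(b,\dots,b,1,b,\dots,b)$ has $|K|+2q=0$. Since $q\ge0$, both vanish for $k>1$. The equation for $\Phi$ on the inputs $(b,\dots,b)$ therefore equates the old and new sums. Rescaling $p_1$, we may also assume that $c=1$.

Let $Q:=\cA\otimes S$. Following \cite{CHL}, define
\begin{align*}
d(x)&:=(-1)^{\deg x}\sum\mu(x,b,\dots,b),\\
F^k(a_k,\dots,a_1)(x)&:=(-1)^{\deg x}\sum\mu(a_k,\dots,a_1,x,b,\dots,b),
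\end{align*}
summing over the number of copies of $b$. The sums are finite, because \eqref{eq:rule} determines the monomial in $z$ from the output and the remaining inputs.

Consider the $A_\infty$ relations for the inputs $(a_k,\dots,a_1,x,b,\dots,b)$. By \eqref{eq:W}, the terms whose inner operation involves only $b$ add up to insertions of $W\cdot1$. For $k=0$, strict unitality leaves just $W\mu^2(x,1)$, and we get $d^2=W$. For $k\ge1$ all these insertions vanish, and the relations say that
\[F:\cA\to\Hom^*_{MF(S,W)}(Q,Q)\]
is an $A_\infty$ homomorphism.

By \eqref{eq:rule}, the term of $d$ coming from $\mu^{2+nq}$ changes the exterior degree by $1-2q$. The term with $q=0$ is $x\mapsto-b\wedge x$, and the others lower the exterior degree. So $Q$ is of Koszul type, with $Q_i=\Lambda^{N-i}\C^N\otimes S$.

Since $d$ vanishes at $z=0$, the complex $\Hom_S(Q,\C)$ is the dual space $\cA^\vee$ with zero differential. The composite
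\[\cA\xrightarrow{\ F^1\ }\Hom^*(Q,Q)\xrightarrow{\ \pi_Q\ }\cA^\vee\]
sends $a$ to the functional that takes $x$ to the top coefficient of $a\wedge x$. This is an isomorphism. By Lemma \ref{lem:koszul}, $F$ is a quasi-isomorphism and $Q$ is homotopy equivalent to $\cO_0$ up to shift. Hence $\cA$ is quasi-isomorphic to the endomorphism algebra of $\cO_0$. By Lemma \ref{lem:indep}, the same holds for every admissible $f$, including the one used in \cite{Sh11}.
\end{proof}

\begin{rmk}
Give $p_K$ the weight $e_K$ and $z_j$ the weight $-e_{\{j\}}$, in $\Z^N/\Z\one$. The maps $\Phi$ and $F$ preserve weights, and the morphism $\phi$ of Lemma \ref{lem:koszul} can be chosen homogeneous. So the quasi-isomorphism is equivariant for the torus action used in \cite[Section 7]{Sh11} to pass to finite covers of $\cP$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AB} G.~Alston and E.~Bao, \emph{Exact, graded, immersed Lagrangians and Floer theory}, J. Symplectic Geom. 16 (2018); arXiv:1407.3871.

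\bibitem{Au} D.~Auroux, \emph{Speculations on homological mirror symmetry for hypersurfaces in $(\C^*)^n$}, arXiv:1705.06667.

\bibitem{Bu} L.~Buhovsky, \emph{The Maslov class of Lagrangian tori and quantum products in Floer cohomology}, J. Topol. Anal. 2 (2010).

\bibitem{CHL} C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Localized mirror functor for Lagrangian immersions, and homological mirror symmetry for $\mathbb{P}^1_{a,b,c}$}, J. Differential Geom. 106 (2017), 45--126.

\bibitem{Dy} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011), 223--274.

\bibitem{GS} B.~Gammage and V.~Shende, \emph{Mirror symmetry for very affine hypersurfaces}, Acta Math. 229 (2022).

\bibitem{LP} Y.~Lekili and A.~Polishchuk, \emph{Homological mirror symmetry for higher dimensional pairs of pants}, Compos. Math. 156 (2020); arXiv:1811.04264.

\bibitem{Na} D.~Nadler, \emph{Wrapped microlocal sheaves on pairs of pants}, arXiv:1604.00114.

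\bibitem{NU} Y.~Nohara and K.~Ueda, \emph{Homological mirror symmetry for the quintic 3-fold}, Geom. Topol. 16 (2012); arXiv:1103.4956.

\bibitem{Se00} P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France 128 (2000), 103--149.

\bibitem{Se02} P.~Seidel, \emph{Fukaya categories and deformations}, Proceedings of the ICM (Beijing, 2002), Vol.~II.

\bibitem{Se08} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{Se11} P.~Seidel, \emph{Homological mirror symmetry for the genus two curve}, J. Algebraic Geom. 20 (2011), 727--769.

\bibitem{Sh11} N.~Sheridan, \emph{On the homological mirror symmetry conjecture for pairs of pants}, J. Differential Geom. 89 (2011), 271--367; arXiv:1012.3238.

\bibitem{Sh15} N.~Sheridan, \emph{Homological mirror symmetry for Calabi--Yau hypersurfaces in projective space}, Invent. Math. 199 (2015); arXiv:1111.0632.

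\bibitem{Sm} J.~Smith, \emph{Superfiltered $A_\infty$-deformations of the exterior algebra, and local mirror symmetry}, arXiv:1910.01096.

\end{thebibliography}

\end{document}
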